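\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Mata}{A}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Vect}{span}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\def\F{\mathbb{F}}
\def\PP{\mathbf{P}}
\def\calA{\mathcal{A}}
\def\calE{\mathcal{E}}
\def\calM{\mathcal{M}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{Affine spaces of alternating matrices with constant rank over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
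Let $\F$ be any field, and let $n\geq r=2s$. We compute the greatest dimension of an affine space of $n$-by-$n$ alternating matrices over $\F$ that all have rank $r$, and likewise for rank at least $r$. These numbers were known for fields that are large with respect to $r$ or $n$, by work of Rubei and de Seguins Pazzis. We show that their formulas hold over every field, with exactly one family of exceptions: if $n=r+2$ and $|\F|\leq s+1$, then the maximum for constant rank is larger by one. For $n\geq r+3$, we also classify the constant rank spaces of greatest dimension over every field with more than two elements.
\end{abstract}

\section{Introduction}

Let $\F$ be a field of arbitrary characteristic, $V$ an $n$-dimensional vector space over $\F$, and $r=2s$ an even integer with $0\leq r\leq n$. We write $\calA^2(V)$ for the space of alternating bilinear forms on $V$, and $\Mata_n(\F)$ for the corresponding space of matrices. This article is concerned with two numbers:
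\begin{enumerate}[(1)]
\item the greatest dimension $d_r^=(V)$ of an affine subspace of $\calA^2(V)$ whose elements all have rank $r$;
\item the greatest dimension $d_r^{\geq}(V)$ of an affine subspace of $\calA^2(V)$ whose elements all have rank at least $r$.
\end{enumerate}

Rubei \cite{Rubei} found the first one over the reals. De Seguins Pazzis then treated both over large fields.

\begin{theo}[{\cite[Theorems 3, 4 and 5]{dSPalt}}]\label{theo:old}
If $|\F|\geq 2\lfloor n/2\rfloor-1$, then $d_r^{\geq}(V)=\binom n2-s^2$.
If $|\F|\geq\max(r-1,s+2)$, then $d_r^=(V)$ equals $s(s+1)$ for $n=r+1$, and $s(n-s-1)$ otherwise.
\end{theo}

The proof rests on polynomial identities that can fail over small fields, and the case of such fields is raised as an open problem in \cite[Section 6]{dSPalt}. Even for $n=r$, the assumption $|\F|\geq r-1$ is still present in the recent article \cite{dSPsymp}, which describes the extremal spaces in that case. By contrast, the problem with rank at most $r$ is solved over all fields \cite{dSPbounded}, and so is the problem for affine spaces of invertible square matrices \cite{Quinlan,dSPgivenrank}.

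We determine both numbers over every field. The formula for the second one does not change.

\begin{theo}\label{theo:min}
Over every field, $d_r^{\geq}(V)=\binom n2-s^2$. In particular, the greatest dimension of an affine space of symplectic forms on a $2s$-dimensional space is $s(s-1)$.
\end{theo}

Through the correspondence explained in \cite[Section 1]{dSPalt}, this also removes the cardinality assumption from the bound on trivial spectrum spaces of alternating endomorphisms \cite[Theorem 2]{dSPalt}. For constant rank, the answer turns out to depend on the field. This is our main result.

\begin{theo}\label{theo:main}
Over every field $\F$,
$$d_r^=(V)=\begin{cases}
s(s+1) & \text{if $n=r+1$,}\\
s(s+1)+1 & \text{if $n=r+2$ and $|\F|\leq s+1$,}\\
s(n-s-1) & \text{in all other cases.}
\end{cases}$$
\end{theo}

We first check that these dimensions are attained, starting with two constructions from \cite{dSPalt}. Call an affine subspace $\calM$ of $\Mat_s(\F)$ \textbf{optimal} if it lies in $\GL_s(\F)$ and has dimension $\binom s2$. The upper unitriangular matrices form one. For such an $\calM$, the space
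$$\widetilde{\calM}^{(n)}:=\left\{\begin{bmatrix}A&B&C\\-B^T&0&0\\-C^T&0&0\end{bmatrix}
\;\middle|\; A\in\Mata_s(\F),\ B\in\calM,\ C\in\Mat_{s,n-r}(\F)\right\}$$
has constant rank $r$ and dimension $s(n-s-1)$. Next, the matrices of $\Mata_n(\F)$ whose upper-left $r\times r$ block lies in $\widetilde{\calM}^{(r)}$ have rank at least $r$ and form an affine subspace of codimension $s^2$. For $n=r+1$, it has constant rank $r$ and dimension $s(s+1)$.

Suppose now that $\F=\{a_1,\dots,a_q\}$ has $q\leq s+1$ elements. Let $\calE_s\subseteq\Mata_{2s+2}(\F)$ consist of the matrices
$$\begin{bmatrix}A&B\\-B^T&0\end{bmatrix}$$
where $A\in\Mata_{s+1}(\F)$ and $B\in\Mat_{s+1}(\F)$ is upper triangular with diagonal
\begin{equation}\label{eq:diag}
(t-a_1,\dots,t-a_q,1,\dots,1)\qquad\text{for some } t\in\F.
\end{equation}
Exactly one diagonal entry of $B$ vanishes, say the $i$-th. The whole matrix is therefore singular, and deleting its rows and columns of indices $i$ and $s+1+i$ leaves an invertible matrix. So $\calE_s$ is an affine space of constant rank $2s$ and dimension $s(s+1)+1$. The smallest case, $s=1$ and $q=2$, already occurs as an exceptional space in \cite{dSPbounded}.

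Hence only the upper bounds in Theorems \ref{theo:min} and \ref{theo:main} need a proof. Our method also yields the extremal spaces for $n\geq r+3$. Two sets $\calT,\calT'$ of matrices are called \textbf{equivalent} if $\calT'=P\calT P'$ for some invertible matrices $P,P'$.

\begin{theo}\label{theo:class}
Assume that $|\F|>2$, $r>0$ and $n\geq r+3$. Let $\calS\subseteq\calA^2(V)$ be an affine subspace of constant rank $r$ and dimension $s(n-s-1)$. Then $\calS$ is represented in some basis by $\widetilde{\calM}^{(n)}$, for an optimal subspace $\calM$ of $\Mat_s(\F)$ that is unique up to equivalence.
\end{theo}

This was known for $|\F|\geq\max(r-1,s+2)$ \cite[Theorem 6]{dSPalt}. It is false over $\F_2$, as we show in Section \ref{sec:comments}. The optimal subspaces of $\Mat_s(\F)$ are classified in \cite{dSPnonsingular} for $|\F|>2$.

For infinite fields, all three theorems are contained in \cite{dSPalt}. \emph{From now on, $\F$ is therefore a finite field with $q$ elements}, and we replace polynomial identities with counting. Section \ref{sec:lemmas} sets up an induction step, which requires what we call a reducing pair. For symplectic forms, the pigeonhole principle provides one (Section \ref{sec:min}). For degenerate forms, a weighted double count shows that a space without such a pair is very rigid (Section \ref{sec:main}). Theorem \ref{theo:class} is proved in Section \ref{sec:class}.

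The induction step has the same shape as those of \cite{dSPgivenrank} and \cite[Section 3]{dSPalt}; the difference lies in the way a suitable vector is found. Counting the pairs made of a form and a vector of its radical is a standard device for linear spaces of constant rank, see e.g.\ \cite{Gow}.

\section{Technical lemmas}\label{sec:lemmas}

We regard $b\in\calA^2(V)$ as the linear map $x\mapsto bx:=b(x,-)$ from $V$ to $V^*$. Annihilators are denoted by $U^\circ$, so that $\im b=(\Ker b)^\circ$. The \textbf{corank} of $b$ is the dimension of its radical $\Ker b$. For $\phi,\psi\in V^*$, the alternating form $\phi\wedge\psi$ is defined by
$$(\phi\wedge\psi)x=\phi(x)\psi-\psi(x)\phi.$$
For fixed $\phi\neq0$, the forms $\phi\wedge\psi$ are exactly the alternating forms that vanish on $\Ker\phi\times\Ker\phi$.

Throughout, $\calS$ is an affine subspace of $\calA^2(V)$ with translation vector space $S$. We say that $\calS$ is \textbf{reduced} if no nonzero vector lies in the radical of all its elements. Consider the linear subspace
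$$S^0:=\{u\in S:\ \rk(b+tu)=\rk b\ \text{ for all } b\in\calS,\ t\in\F\},$$
which equals $S$ if $\calS$ has constant rank. For $\phi\in V^*\setminus\{0\}$, put
$$E_\phi:=\{\psi\in V^*:\ \phi\wedge\psi\in S^0\}\qquad\text{and}\qquad X_\phi:=E_\phi^\circ.$$
Since $\phi\in E_\phi$, we have $X_\phi\subseteq\Ker\phi$.

\begin{lemma}\label{lem:basic}
Let $b\in\calS$ and $\phi\in V^*\setminus\{0\}$.
\begin{enumerate}[(a)]
\item If $\phi\in\im b$, then $bx=\phi$ for some $x\in X_\phi$.
\item If $\phi\notin\im b$, then $X_\phi\cap\Ker b=\Ker\phi\cap\Ker b$, and this is a hyperplane of $\Ker b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the restriction of the form $b$ to $\Ker\phi$, and let $R$ be its radical. There is a linear form $\lambda$ on $R$ such that $bx=\lambda(x)\phi$ for all $x\in R$. Every solution of $bx=\phi$ lies in $R$, so $\phi\in\im b$ if and only if $\lambda\neq0$. Splitting off a complement of $R$ in $\Ker\phi$, on which $b$ is nondegenerate, we see that $\rk b=\rk h+2$ if $\lambda\neq0$, and $\rk b=\rk h$ if $\lambda=0$.

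For $\psi\in E_\phi$, replacing $b$ with $b+\phi\wedge\psi$ changes neither $h$ nor the rank, and it replaces $\lambda$ with $\lambda-\psi|_R$. Thus, if $\lambda\neq0$, then $\lambda$ is not the restriction of an element of $E_\phi$. Some $x\in R\cap X_\phi$ then has $\lambda(x)=1$, which proves (a). If $\lambda=0$, then $E_\phi$ vanishes on $R$, and $R=\Ker\phi\cap\Ker b$. As $\phi$ does not vanish on $\Ker b$, this proves (b).
\end{proof}

An \textbf{admissible pair} for $\calS$ is a pair $(x,\phi)$ with $x\in V$ and $\phi\in\calS x\setminus\{0\}$. We call it \textbf{reducing} if
$$\dim Sx<\dim(X_\phi+\F x).$$

\begin{lemma}\label{lem:red}
Let $\calS$ have constant rank $r$, and let $(x,\phi)$ be admissible. The forms $b\in\calS$ with $bx=\phi$ induce an affine space $\calS'$ of alternating forms of rank $r-2$ on $\Ker\phi/\F x$, and
$$\dim\calS=\dim\calS'+(n-1)+\dim Sx-\dim(X_\phi+\F x).$$
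In particular, $\dim\calS\leq\dim\calS'+n-2$ if the pair is reducing.
\end{lemma}

\begin{proof}
These forms make up an affine subspace of codimension $\dim Sx$ in $\calS$. For each of them, $x\in R$ and $\lambda\neq0$ in the notation of the previous proof, so the induced form exists and has rank $r-2$. Two of them induce the same form if and only if they differ by $\phi\wedge\psi$ with $\psi\in E_\phi$ and $\psi(x)=0$. The space of these differences is isomorphic to $(X_\phi+\F x)^\circ/\F\phi$, which has dimension $n-1-\dim(X_\phi+\F x)$.
\end{proof}

We write $\PP(\cdots)$ for the proportion of the forms $b\in\calS$ that satisfy a given condition. Since $b\mapsto bx$ is affine,
\begin{equation}\label{eq:prob}
\PP(bx=\phi)=\begin{cases}q^{-\dim Sx}&\text{if }\phi\in\calS x,\\0&\text{otherwise.}\end{cases}
\end{equation}
For a subset $A$ of $V$, we set
$$\mu(A):=\sum_{x\in A\setminus\{0\}}\PP(bx=0).$$
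This is the average number of nonzero vectors in $A\cap\Ker b$.

The last two results of this section are needed only for Theorem \ref{theo:class}. The first is a variant of the Pfaffian form of the Flanders--Atkinson lemma \cite[Corollary 9]{dSPalt}, in which the degree is controlled by the rank of the perturbation.

\begin{lemma}\label{lem:FA}
Assume that $q\geq3$ and that $\calS$ has constant rank. If $u\in S$ has rank at most $4$, then $u$ vanishes on $\Ker b\times\Ker b$ for every $b\in\calS$.
\end{lemma}

\begin{proof}
Let $y,y'\in\Ker b$ be independent, and let $C$ be a complement of $\Ker b$ in $V$. The Pfaffian of $b+tu$ on $C\oplus\F y\oplus\F y'$ vanishes for all $t\in\F$. As a polynomial in $t$ it has degree at most $2$, because in a suitable basis $t$ occurs in at most two entries above the diagonal. Hence this polynomial is zero. In a basis adapted to the direct sum, its coefficient on $t$ is $\Pf(b|_{C\times C})\,u(y,y')$, and the first factor is nonzero.
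\end{proof}

\begin{theo}[{\cite[Theorem 3]{dSPbelow}, in the form of \cite[Theorem 11]{dSPalt}}]\label{theo:rect}
Assume that $|\F|>2$ and $1\leq s\leq p$. Let $\calT$ be an affine subspace of $\Mat_{s,p}(\F)$ of constant rank $s$ and codimension at most $\binom{s+1}2$. Then $\calT$ is equivalent to
$$\bigl\{\begin{bmatrix}B&C\end{bmatrix}\mid B\in\calM,\ C\in\Mat_{s,p-s}(\F)\bigr\}$$
for an optimal subspace $\calM$ of $\Mat_s(\F)$, which is unique up to equivalence.
\end{theo}

\section{Affine spaces of alternating forms with rank bounded below}\label{sec:min}

In this section we prove Theorem \ref{theo:min}. Suppose first that $n=2s$ and that $\calS$ consists of symplectic forms. We show that $\dim\calS\leq s(s-1)$ by induction on $s$, the case $s=0$ being trivial. Let $s\geq1$ and take any $\phi\in V^*\setminus\{0\}$. By Lemma \ref{lem:basic}(a),
$$\sum_{x\in X_\phi\setminus\{0\}}\PP(bx=\phi)=1.$$
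The sum has fewer than $q^{\dim X_\phi}$ terms, so one of them exceeds $q^{-\dim X_\phi}$. By \eqref{eq:prob}, the corresponding pair $(x,\phi)$ is reducing. Lemma \ref{lem:red} now gives
$$\dim\calS\leq(s-1)(s-2)+2s-2=s(s-1).$$

The general case follows by Meshulam's argument \cite{Meshulam}, as in \cite{dSPalt}. Let $b_0\in\calS$ have the least rank, say $2t\geq r$, and put $K:=\Ker b_0$. We identify $\calA^2(V/K)$ with the space of forms on $V$ whose radical contains $K$. Then $\calS\cap\calA^2(V/K)$ is nonempty and consists of symplectic forms on $V/K$. Its codimension in $\calA^2(V/K)$ is thus at least $\binom{2t}2-t(t-1)=t^2$. Hence $\calS$ has codimension at least $t^2\geq s^2$ in $\calA^2(V)$, and Theorem \ref{theo:min} is proved.

\section{Affine spaces of alternating forms with constant rank}\label{sec:main}

We now turn to Theorem \ref{theo:main}. Set
$$Z:=\{z\in V\setminus\{0\}:\ 0\in\calS z\},\qquad w:=\min_{z\in Z}\dim Sz,$$
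with the convention $w=n-1$ if $Z=\emptyset$, and let $Z_0$ be the set of all $z\in Z$ with $\dim Sz=w$. Note that $\calS z=Sz$ for $z\in Z$. Moreover $\calS x\subseteq(\F x)^\circ$ for all $x$. So $1\leq w\leq n-1$ if $\calS$ is reduced and $V\neq\{0\}$.

The next proposition is the core of the proof. We allow nondegenerate forms in it because they will appear in Lemma \ref{lem:two}.

\begin{prop}\label{prop:key}
Let $V\neq\{0\}$ and $c\geq2$. Assume that $\calS$ is reduced, that each of its elements has corank $0$ or $c$, and that no reducing pair $(x,\phi)$ has $\dim Sx\leq w$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $\calS x=(\F x)^\circ$ for all $x\neq0$.
\item $c=2$, and there are $w$-dimensional subspaces $N\subseteq V$ and $W\subseteq N^\circ$ with these properties:
\begin{enumerate}[(a)]
\item $\calS x=W$ for all $x\in N\setminus\{0\}$, and $X_\phi=N$ for all $\phi\in W\setminus\{0\}$;
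\item $uN=\{0\}$ for every $u\in S^0$ of rank $2$;
\item $W\cap\im b=bN$ for all $b\in\calS$, and if $bN\neq W$, then $W^\circ\cap\Ker b=N\cap\Ker b$ and this space has dimension $1$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi$ be the set of all $\phi\neq0$ with $\dim X_\phi\leq w$. Call a pair $(z,\phi)$ \emph{special} if $z\in Z_0$ and $\phi\in Sz\setminus\{0\}$. Such a pair is admissible and not reducing, so
\begin{equation}\label{eq:special}
\dim(X_\phi+\F z)\leq w,
\end{equation}
and in particular $\phi\in\Phi$. Thus $\Phi\neq\emptyset$ if $Z\neq\emptyset$. If $Z=\emptyset$, then $\Phi=V^*\setminus\{0\}$ is nonempty as well.

\medskip\noindent\textbf{Step 1: A system of weights.}
Put $Q:=q^{c-1}\geq2$. For $\phi\in\Phi$ and $x\in X_\phi\setminus\{0\}$, define
$$\omega(x,\phi):=\PP(bx=\phi)-\PP(bx=0,\ \phi\in\im b)+\frac{\PP(bx=0,\ \phi\notin\im b)}{Q-1}.$$
If $\phi\in\im b$, then by Lemma \ref{lem:basic}(a) the equation $bx=\phi$ has exactly one more solution in $X_\phi\setminus\{0\}$ than the equation $bx=0$. If $\phi\notin\im b$, the first equation has no solution there, and the second has $Q-1$ by Lemma \ref{lem:basic}(b). Averaging over $b$, we get
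\begin{equation}\label{eq:sum}
\sum_{x\in X_\phi\setminus\{0\}}\omega(x,\phi)=1\qquad\text{for all }\phi\in\Phi.
\end{equation}

Fix $\phi\in\Phi$ and $x\in X_\phi\setminus\{0\}$, and put $d:=\dim X_\phi\leq w$. If $\calS x$ contains neither $0$ nor $\phi$, then $\omega(x,\phi)=0$. If it contains $0$, then $\dim Sx\geq w\geq d$. If it contains $\phi$, then again $\dim Sx\geq d$, for otherwise $(x,\phi)$ would be reducing with $\dim Sx<w$. So $\omega(x,\phi)\leq q^{-d}$ if $\calS x$ contains just one of $0$ and $\phi$. If it contains both, then $\PP(bx=\phi)=\PP(bx=0)$, whence
\begin{equation}\label{eq:both}
\omega(x,\phi)=\frac Q{Q-1}\,\PP(bx=0,\ \phi\notin\im b)\leq2q^{-\dim Sx}.
\end{equation}
This can exceed $q^{-d}$ only if $\dim Sx=d=w$. We have shown that
\begin{equation}\label{eq:small}
\omega(x,\phi)\leq q^{-d}\quad\text{unless $d=w$ and $(x,\phi)$ is special.}
\end{equation}
The sum \eqref{eq:sum} has only $q^d-1$ terms, so the exception does occur. Therefore $Z_0\neq\emptyset$, and $\dim X_\phi=w$ for all $\phi\in\Phi$. By \eqref{eq:special}, it follows that
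\begin{equation}\label{eq:in}
z\in X_\phi\quad\text{for every special pair }(z,\phi).
\end{equation}

Suppose that $w=n-1$. Then there is no reducing pair at all, and every $X_\phi$ has dimension $n-1$. Since $\calS$ is reduced, each $x\neq0$ belongs to an admissible pair, so $\dim Sx\geq n-1$ and (i) holds. In the rest of the proof, we assume that $w\leq n-2$.

\medskip\noindent\textbf{Step 2: Proving that $|\Phi|\leq|Z_0|$.}
Let $z\in Z_0$. If $b\in\calS$ and $bz=0$, then $\im b$ has codimension $c-1$ in $(\F z)^\circ$, a space that contains $Sz$. So at most $q^w(1-1/Q)$ elements of $Sz$ lie outside $\im b$. As $\PP(bz=0)=q^{-w}$, the equality in \eqref{eq:both} yields $\sum_{\phi\in Sz\setminus\{0\}}\omega(z,\phi)\leq1$, that is,
\begin{equation}\label{eq:row}
\sum_{\phi\in Sz\setminus\{0\}}\bigl(\omega(z,\phi)-q^{-w}\bigr)\leq q^{-w}.
\end{equation}
Now add up $\omega(x,\phi)-q^{-w}$ over all $\phi\in\Phi$ and all $x\in X_\phi\setminus\{0\}$. By \eqref{eq:sum}, the total is $|\Phi|q^{-w}$. By \eqref{eq:small}, the pairs that are not special contribute at most $0$. All the special pairs occur, by \eqref{eq:in}, and they contribute at most $|Z_0|q^{-w}$ by \eqref{eq:row}. Hence $|\Phi|\leq|Z_0|$.

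\medskip\noindent\textbf{Step 3: Constructing $N$ and $W$.}
Let $z\in Z_0$, and let $u\in S^0$ have rank $2$. We can write $u=\phi\wedge\psi$ with $\phi(z)=0$, so that $uz=-\psi(z)\phi$. If $\psi(z)\neq0$, then $(z,\phi)$ is special. This contradicts \eqref{eq:in}, because $\psi\in E_\phi$. Hence $uz=0$.

For $\phi\in\Phi$ we have $\dim E_\phi=n-w\geq2$. Applying the above to $\phi\wedge\psi$ for all $\psi\in E_\phi\setminus\F\phi$, we obtain $Z_0\subseteq X_\phi\setminus\{0\}$. We also know that $Sz\setminus\{0\}\subseteq\Phi$ for all $z\in Z_0$. Therefore
$$q^w-1\leq|\Phi|\leq|Z_0|\leq q^w-1,$$
and all these inclusions are equalities. So $N:=Z_0\cup\{0\}$ and $W:=\Phi\cup\{0\}$ are $w$-dimensional subspaces that satisfy (a) and (b). Moreover $W\subseteq N^\circ$, since $X_\phi\subseteq\Ker\phi$.

\medskip\noindent\textbf{Step 4: Proving that $c=2$.}
By (a) and Lemma \ref{lem:basic}(a), we have $W\cap\im b=bN$ for all $b\in\calS$. Let $b\in\calS$ satisfy $bN\neq W$. Such forms exist, because $N\setminus\{0\}\subseteq Z$. Take $\phi\in W\setminus bN$, so that $\phi\notin\im b$. Since $X_\phi=N\subseteq W^\circ\subseteq\Ker\phi$, Lemma \ref{lem:basic}(b) shows that $N\cap\Ker b=W^\circ\cap\Ker b$ is a hyperplane of $\Ker b$. The first expression for this hyperplane gives $\dim bN=w-(c-1)$. The second shows that the restriction map $W\to(\Ker b)^*$ has rank $1$, so $\dim(W\cap\im b)=w-1$. Hence $c=2$, and (c) holds.
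\end{proof}

\begin{cor}\label{cor:exists}
If $\calS$ is reduced and has constant corank $c\geq3$, then it has a reducing pair $(x,\phi)$ with $\dim Sx\leq w$.
\end{cor}

\begin{proof}
Otherwise (i) holds, and $q^c-1=\mu(V)=(q^n-1)q^{1-n}<q$, which is absurd.
\end{proof}

In corank $2$, reducing pairs need not exist. We deal with this by iterating Proposition \ref{prop:key} and keeping track of the proportion of degenerate forms.

\begin{lemma}\label{lem:two}
Let $n=2m>0$. Assume that $\calS$ is reduced, has no reducing pair, and consists of forms of corank $0$ or $2$. Let $\pi$ be the proportion of degenerate forms in $\calS$. Then there is an integer $k\geq1$ such that
$$\frac kq\leq\pi<\frac k{q-1},$$
and such that $\pi=k/q$ implies $k=m$ and $w=1$.
\end{lemma}

\begin{proof}
We use induction on $m$ and apply Proposition \ref{prop:key}. In case (i), we have $(q^2-1)\pi=\mu(V)=(q^{2m}-1)q^{1-2m}$, that is,
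$$\pi=q^{-1}+q^{-3}+\cdots+q^{-(2m-1)}.$$
Here $w=2m-1$, so $k=1$ has the required properties.

In case (ii), properties (a) and (c) give $(q-1)\,\PP(bN\neq W)=\mu(N)=(q^w-1)q^{-w}$, that is,
$$\PP(bN\neq W)=q^{-1}+q^{-2}+\cdots+q^{-w}.$$
As $bN\subseteq W$, each $b\in\calS$ induces an alternating form $\overline b$ on the space $\overline V:=W^\circ/N$, which has dimension $2(m-w)$. These forms make up an affine space $\overline\calS$, with translation vector space $\overline S$. By (c), the radical of the form $b$ restricted to $W^\circ$ is
$$\{x\in W^\circ:\ bx\in W\}=W^\circ\cap(N+\Ker b)=N+(W^\circ\cap\Ker b).$$
If $bN=W$, then $\Ker b\subseteq W^\circ$ and $N\cap\Ker b=\{0\}$, so $\overline b$ and $b$ have the same corank. If $bN\neq W$, then by (c) the form $b$ is degenerate and $\overline b$ is not. Thus the elements of $\overline\calS$ have corank $0$ or $2$. At least one is nondegenerate, so $\overline\calS$ is reduced. Writing $\overline\pi$ for the proportion of degenerate forms in $\overline\calS$, we obtain
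\begin{equation}\label{eq:pi}
\pi=(q^{-1}+\cdots+q^{-w})+\overline\pi.
\end{equation}
If $\overline V=\{0\}$, then $\overline\pi=0$ and $m=w$, and we take $k=1$.

Assume that $\overline V\neq\{0\}$. We claim that $\overline\calS$ has no reducing pair. Identify $\overline V^*$ with $N^\circ/W$. An admissible pair $(\overline x,\overline\phi)$ for $\overline\calS$ is the image of an admissible pair $(x,\phi)$ for $\calS$ with $x\in W^\circ$. Here $\calS x\subseteq N^\circ$, and in particular $\phi\in N^\circ$. We have $W\subseteq E_\phi$, because $E_\alpha=N^\circ$ contains $\phi$ for every $\alpha\in W\setminus\{0\}$. We have $E_\phi\subseteq N^\circ$ by (b). Thus $N\subseteq X_\phi\subseteq W^\circ$.

Let $\psi\in E_\phi$. Adding a multiple of $\phi\wedge\psi$ to a form $b\in\calS$ changes neither $\rk b$ nor $bN$, and we saw that these data determine $\rk\overline b$. So $\overline\psi$ belongs to the space $E_{\overline\phi}$ attached to $\overline\calS$. It follows that $X_{\overline\phi}\subseteq X_\phi/N$, and then
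$$\dim(X_{\overline\phi}+\F\overline x)\leq\dim(X_\phi+\F x)-w\leq\dim Sx-w\leq\dim\overline S\,\overline x.$$
This proves the claim.

The induction hypothesis provides an integer $\overline k$ for $\overline\calS$. By \eqref{eq:pi}, the integer $k:=\overline k+1$ satisfies both inequalities. If $\pi=k/q$, then $w=1$ and $\overline\pi=\overline k/q$, so $\overline k=m-1$ and $k=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Denote the stated value by $f(n,s)$, and let $\calS$ have constant rank $2s$. We prove that $\dim\calS\leq f(n,s)$ by induction on $n$. The case $s=0$ is trivial, and the cases $n=2s$ and $n=2s+1$ follow from Theorem \ref{theo:min}. So let $s\geq1$ and $n\geq2s+2$. From the definition of $f$,
$$f(n-1,s)\leq f(n,s)\qquad\text{and}\qquad f(n-2,s-1)+n-2\leq f(n,s).$$
If $\calS$ is not reduced, we factor out a common radical vector and use the first inequality. If $\calS$ has a reducing pair, we use Lemma \ref{lem:red} and the second one.

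In the remaining case, $n=2s+2$ by Corollary \ref{cor:exists}, and Lemma \ref{lem:two} applies with $\pi=1$. Its integer $k$ satisfies $q-1<k\leq q$, so $k=q$ and $\pi=k/q$. Therefore $q=s+1$ and $w=1$. For $z\in Z_0$, the forms $b\in\calS$ with $bz=0$ make up a hyperplane of $\calS$. They can be viewed as forms of rank $2s$ on $V/\F z$, which has dimension $2s+1$. Hence $\dim\calS\leq s(s+1)+1=f(n,s)$.
\end{proof}

\section{Constant rank spaces of the greatest dimension}\label{sec:class}

Here we prove Theorem \ref{theo:class}. Let $q\geq3$ and $c:=n-2s\geq3$, and let $\calS$ have constant rank $2s$ and dimension $s(n-s-1)$. We prove the existence statement by induction on $s$. For $s=0$, we read $\widetilde{\calM}^{(n)}$ as $\{0\}$ and there is nothing to prove. Let $s\geq1$. The main task is to find a subspace of dimension $n-s$ that is totally singular for all the forms in $\calS$.

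\medskip\noindent\textbf{Step 1: Consequences of the dimension bounds.}
Lemma \ref{lem:red} and Theorem \ref{theo:main} show that
\begin{equation}\label{eq:F1}
\dim(X_\phi+\F x)\leq\dim Sx+1\qquad\text{for every admissible pair }(x,\phi).
\end{equation}
For a reducing pair equality holds, and $\calS'$ then has the greatest possible dimension $(s-1)(n-s-2)$.

Let $z\in Z$. Applying Theorem \ref{theo:main} to $\{b\in\calS:\ bz=0\}$, viewed on $V/\F z$, gives $\dim Sz\geq s$, except when $c=3$ and $q\leq s+1$. In that case $s\geq2$, and it gives $\dim Sz\geq s-1$. So $w\geq\max(1,s-1)$, and in particular $\calS$ is reduced.

By Theorem \ref{theo:min}, at most $q^{s(s-1)}$ forms in $\calS$ have a given radical, which is a proportion of at most $q^{-sc}$. For $j\geq0$, the number of $c$-dimensional subspaces of a space of dimension $s+c-j$ is at most
$$q^{c(s-j)}\prod_{i=1}^c(1-q^{-i})^{-1}\leq2q^{c(s-j)},$$
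because $\sum_{i\geq1}q^{-i}\leq\frac12$. Hence
\begin{equation}\label{eq:F3}
\PP(\Ker b\subseteq U)\leq2q^{-jc}\qquad\text{for every subspace $U$ of dimension }s+c-j.
\end{equation}

\medskip\noindent\textbf{Step 2: A subspace that contains most of the radicals.}
By Corollary \ref{cor:exists}, there is a reducing pair $(x,\phi)$ with $\dim Sx\leq w$. By \eqref{eq:F1}, $\dim X_\phi\leq w+1$. By induction, $\calS'$ is represented by a space $\widetilde{\calM'}^{(n-2)}$ in some basis $(e_1,\dots,e_{n-2})$ of $\Ker\phi/\F x$. Let $L$ and $Y$ be the inverse images in $\Ker\phi$ of $\Vect(e_s,\dots,e_{n-2})$ and $\Vect(e_s,\dots,e_{2s-2})$. Then $\dim L=s+c$ and $\dim Y=s$. We shall prove that
\begin{equation}\label{eq:half}
\PP(\Ker b\subseteq L)>\tfrac12.
\end{equation}

The blocks $A$ and $C$ in $\widetilde{\calM'}^{(n-2)}$ are arbitrary. So, for all $\alpha\in L^\circ$ and $\beta\in Y^\circ$, the space $S$ contains a form $\alpha\wedge\beta+\phi\wedge\psi$ for some $\psi\in V^*$. By Lemma \ref{lem:FA}, the subspace $\Ker b\cap\Ker\phi$ is totally singular for $\alpha\wedge\beta$, whatever $b\in\calS$.

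Let $b\in\calS$ satisfy $\Ker b\not\subseteq L$. If $\phi\notin\im b$, then a hyperplane of $\Ker b$ lies in $X_\phi$ by Lemma \ref{lem:basic}(b). If $\phi\in\im b$, then $\Ker b\subseteq\Ker\phi$. In that case choose $\alpha\in L^\circ$ that does not vanish on $\Ker b$. By the above, every $\beta\in Y^\circ$ vanishes on $\Ker b\cap\Ker\alpha$, so this hyperplane of $\Ker b$ lies in $Y$. Consequently,
\begin{equation}\label{eq:bad}
(q^{c-1}-1)\,\PP(\Ker b\not\subseteq L)\leq\mu(X_\phi\cup Y).
\end{equation}

We claim that $\mu(X_\phi\cup Y)<q+1$. If $\dim X_\phi\leq w$, then $\mu(X_\phi)<1$ and $\mu(Y)<q^{s-w}\leq q$. Suppose instead that $\dim X_\phi=w+1$, so that $\mu(X_\phi)<q$. Let $z\in Z\cap(Y\setminus X_\phi)$. Then $\phi(z)=0$, and $\psi(z)\neq0$ for some $\psi\in E_\phi$, so $\phi\in Sz=\calS z$. By \eqref{eq:F1}, $\dim Sz\geq w+1\geq s$. Hence $\mu(Y\setminus X_\phi)\leq1$, and the claim follows. As $c\geq3$, inequality \eqref{eq:bad} now gives $\PP(\Ker b\not\subseteq L)<\frac1{q-1}\leq\frac12$, which is \eqref{eq:half}.

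\medskip\noindent\textbf{Step 3: Proving that $L$ is totally singular for every $b\in\calS$.}
First we show that
\begin{equation}\label{eq:large}
\dim X_\psi\geq s+2\qquad\text{for all }\psi\in V^*\setminus L^\circ.
\end{equation}
Suppose that this fails for some $\psi$. The space $L\cap\Ker\psi$ has dimension $s+c-1\geq s+2$, so it has a hyperplane $L_2$ that contains $L\cap X_\psi$. Let $b\in\calS$ satisfy $\Ker b\subseteq L$. If $\psi\in\im b$, then $\Ker b\subseteq L\cap\Ker\psi$. Otherwise, a hyperplane of $\Ker b$ lies in $L_2$ by Lemma \ref{lem:basic}(b). In both cases, $\Ker b$ lies in one of the $q+1$ hyperplanes of $L$ that contain $L_2$. By \eqref{eq:F3},
$$\PP(\Ker b\subseteq L)\leq2(q+1)q^{-3}\leq\tfrac8{27},$$
which contradicts \eqref{eq:half}.

Now let $L_0:=\{y\in L:\ \calS y\subseteq L^\circ\}$, and suppose that this subspace has codimension $j\geq1$ in $L$. By \eqref{eq:F1} and \eqref{eq:large}, every $y\in L\setminus L_0$ has $\dim Sy\geq s+1$. Hence
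$$\mu(L\setminus L_0)\leq(q^{s+c}-q^{s+c-j})\,q^{-s-1}=q^{c-1}(1-q^{-j}).$$
A radical that lies in $L$ but not in $L_0$ has at least $q^c-q^{c-1}$ vectors in $L\setminus L_0$. Together with \eqref{eq:F3} applied to $L_0$, this gives
$$\PP(\Ker b\subseteq L)\leq\frac{1-q^{-j}}{q-1}+2q^{-jc}\leq\frac12-\frac{q^{-j}}2+2q^{-3j}<\frac12.$$
This again contradicts \eqref{eq:half}. So $L_0=L$, as required.

\medskip\noindent\textbf{Step 4: The reduced form and its uniqueness.}
The existence proof ends as in \cite[Section 5]{dSPalt}. In a basis whose last $n-s$ vectors span $L$, each $b\in\calS$ has a matrix
$$\begin{bmatrix}A(b)&R(b)\\-R(b)^T&0\end{bmatrix}\qquad\text{with }A(b)\in\Mata_s(\F),\ R(b)\in\Mat_{s,n-s}(\F).$$
From $2s=\rk b\leq s+\rk R(b)$ we get $\rk R(b)=s$. Moreover,
$$\dim R(\calS)\geq s(n-s-1)-\binom s2=s(n-s)-\binom{s+1}2.$$
So Theorem \ref{theo:rect} applies to $R(\calS)$. After a block-diagonal change of basis, the matrices of $\calS$ all lie in $\widetilde{\calM}^{(n)}$ for some optimal $\calM$. The two spaces have the same dimension, so they are equal.

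Finally, take any basis in which $\calS$ is represented by some $\widetilde{\calM}^{(n)}$. The matrix with blocks $A,B,C$ has radical $\{(0,-B^{-1}Cv,v)\mid v\in\F^c\}$. As $C$ is arbitrary, the last $n-s$ basis vectors span the sum $\Sigma$ of the radicals of the forms in $\calS$, which does not depend on the basis. The matrices $\begin{bmatrix}B&C\end{bmatrix}$ represent the pairings $(V/\Sigma)\times\Sigma\to\F$ induced by $\calS$. The set of these matrices is therefore determined by $\calS$ up to equivalence, and so is $\calM$ by Theorem \ref{theo:rect}. Theorem \ref{theo:class} is proved.

\section{Comments and remaining questions}\label{sec:comments}

The assumption $|\F|>2$ cannot be dropped from Theorem \ref{theo:class}. Over $\F_2$, border the matrices of $\calE_1$ with a zero row and a zero column. This gives an affine subspace of $\Mata_5(\F_2)$ of constant rank $2$ and dimension $3$, which is the greatest possible. It is not reduced, whereas $\widetilde{\calM}^{(5)}$ is.

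The diagonal \eqref{eq:diag} also has a consequence for matrices without symmetry. For $n\geq p\geq\rho>0$ and $|\F|>\rho+1$, an affine subspace of $\Mat_{n,p}(\F)$ of constant rank $\rho$ has dimension at most $\binom\rho2+\rho(n-\rho)$ \cite{dSPrect}, and that article asks whether this persists over small fields. It fails over every field with $|\F|\leq\rho+1$. Indeed, for $n=p=\rho+1$, the upper triangular matrices with a diagonal of type \eqref{eq:diag} have rank $\rho$ and form an affine space of dimension $\binom\rho2+\rho+1$. We have not determined the exact maximum in that problem.

Theorems \ref{theo:min} and \ref{theo:main} settle the two dimension problems for alternating matrices, but the description of the extremal spaces is still incomplete. We have treated neither the field $\F_2$ nor the cases $n\leq r+2$. For $n=r$ and $|\F|\geq r-1$, the answer is in \cite{dSPsymp}. For $n=r+2$ and $|\F|\leq s+1$, it would be interesting to know whether the forms of an extremal space always share a totally singular subspace of dimension $s+1$, as those of $\calE_s$ do.

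\end{document}
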